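# P-BRANE BLACK HOLES WITH GIVEN CHARGES FOR ALL SEMISIMPLE LIE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black hole $p$-brane solutions are studied for intersection rules given by an arbitrary semisimple Lie algebra with Weyl group $W$. The boundary problem for the moduli functions $H_s$ is solved in terms of the charges and the extremality parameter. For ordinary branes the mass is given by the Perron–Frobenius eigenvalue of an explicit $|W|\times|W|$ matrix, and the eigenvector gives the $H_s$ as explicit polynomials. The characteristic polynomial is irreducible, so the size of the matrix cannot be reduced. At fixed charges the temperature has at most one maximum. When phantom branes are present, every solution is still polynomial and there are at most $|W|$ solutions. For small charges their number is the order of the Weyl group of the phantom branes.

## 1. Introduction

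Gravity coupled to scalar fields and forms has black holes built from intersecting $p$-branes. Ivashchuk and Melnikov [1] reduced their construction, for a wide class of intersections, to a boundary problem for moduli functions $H_s$. They conjectured that the $H_s$ are polynomials whenever the intersections are described by a Cartan matrix, and they treated the algebra $A_2$.

The conjecture was proved for the series $A_m$ and $C_m$ in [2], and $A_m$ black holes were studied further in [3]. Other solutions come from fluxbrane polynomials [4], which have been computed case by case [5]. The algebras $B_2$ and $G_2$ were treated in [6, 7, 8]. In general these solutions are written in auxiliary parameters, and the charges are non-linear functions of them. To find the black hole with given charges one must invert these functions and choose a branch without naked singularities. Mass–charge relations for extremal solutions of rank two were obtained in [9], where the choice of branch for $G_2$ needs a separate analysis. For general couplings the thermodynamic quantities obey differential equations [9, 10]. I know of no earlier formula for the mass in terms of the charges that covers all Lie algebras.

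Here such a formula is given. One eigenvalue problem determines the mass, the scalar charges and the whole solution, and positivity of the eigenvector selects the regular branch. The same matrices give the number of solutions with phantom branes, the algebraic degree of the mass and the behaviour of the temperature.

The tools come from several sources.

- The solution of the Toda chain by matrix elements is due to Kostant [11]. Polynomiality of the $H_s$ is a short consequence of it.
- The matrices used below are the Chevalley operators of the equivariant quantum cohomology of flag manifolds, found by Peterson and Mihalcea [12, 13]. They live on the quantum Bruhat graph of [14].
- The link between quantum cohomology and Toda chains is due to Givental and Kim [15, 16].
- Perron–Frobenius theory was applied to non-equivariant quantum cohomology by Rietsch [17] and by Lam and Rietsch [18].
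- For the Hamilton–Jacobi description of static black holes see [19].

The new step is the identification of the horizon condition with the Perron–Frobenius eigenvector, at the value of the equivariant parameter fixed by the dual Weyl vector.

The results are stated in Sect. 2 and proved in Sect. 3. Examples are given in Sect. 4.

## 2. $p$-brane black hole solutions

### 2.1. The model

The action is

$$
\int d^Dx\sqrt{|g|}\Big\{R[g]-h_{\alpha\beta}\,\partial\varphi^\alpha\cdot\partial\varphi^\beta-\sum_a\frac{\theta_a}{n_a!}e^{2\lambda_a(\varphi)}(F^a)^2\Big\}.
$$

The manifold is $(R_0,\infty)\times S^{d_1}\times\mathbb R\times M_3\times\dots\times M_n$, with $d_1>1$ and Ricci-flat factors $(M_i,g^i)$. The sphere has index 1 and time has index 2.

A brane $s\in S$ belongs to a form $F^{a_s}$ and is electric ($\chi_s=1$) or magnetic ($\chi_s=-1$). It wraps a set of factors $I_s\subset\{2,\dots,n\}$, with $2\in I_s$, of total dimension $d(I_s)$. It has a charge $Q_s\ne0$ and a sign $\varepsilon_s$, which equals $-1$ for an ordinary form in Lorentzian signature. The sets $I_s$ are assumed to obey the Restriction of [1], which keeps the stress-energy tensor block-diagonal. Put

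$$
B_{ss'}=d(I_s\cap I_{s'})-\frac{d(I_s)d(I_{s'})}{D-2}+\chi_s\chi_{s'}\lambda_{a_s}\cdot\lambda_{a_{s'}},
$$

$$
K_s=B_{ss},\qquad h_s=K_s^{-1},\qquad A_{ss'}=2B_{ss'}/K_{s'} .
$$

Let $\bar d=d_1-1$, $\zeta=R^{-\bar d}$, $f=1-2\mu\zeta$ and $R_0^{\bar d}=2\mu>0$. The solutions of [1] are

$$
g=\prod_s H_s^{2h_sd(I_s)/(D-2)}\Big\{\frac{dR^2}{f}+R^2d\Omega_{d_1}^2-\mathcal H^{-2}f\,dt^2+\sum_{i\ge3}\prod_{s:\,i\in I_s}H_s^{-2h_s}g^i\Big\},
\tag{2.1}
$$

$$
\mathcal H=\prod_sH_s^{h_s},\qquad e^{\varphi^\alpha}=\prod_sH_s^{h_s\chi_s\lambda^\alpha_{a_s}} .
$$

An electric brane contributes $-Q_sR^{-d_1}\prod_{s'}H_{s'}^{-A_{ss'}}\,dR\wedge\tau(I_s)$ to $F^{a_s}$, and a magnetic brane contributes $Q_s\tau(\bar I_s)$. Here $\tau$ denotes the volume form and $\bar I_s$ is the complement of $I_s$.

The functions $H_s>0$ must solve, for $0<\zeta<1/(2\mu)$, the boundary problem

$$
\frac{d}{d\zeta}\Big(\frac{f}{H_s}\frac{dH_s}{d\zeta}\Big)=-K_s^2q_s\prod_{s'}H_{s'}^{-A_{ss'}},\qquad q_s=-\frac{\varepsilon_sh_sQ_s^2}{\bar d^{\,2}},
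\tag{2.2}
$$

$$
H_s(+0)=1,\qquad H_s\big(\tfrac1{2\mu}-0\big)\in(0,\infty).
\tag{2.3}
$$

After reduction to $d_1+2$ dimensions, the Einstein-frame metric is

$$
\mathcal H^{2/d_1}\{f^{-1}dR^2+R^2d\Omega_{d_1}^2-\mathcal H^{-2}f\,dt^2\}.
$$

We normalize the ADM mass $\mathcal M$ of this metric by $-g_{tt}=1-2\mathcal M\zeta+\dots$. If $\mathcal H_0$ is the horizon value of $\mathcal H$, the Hawking temperature is

$$
T_H=\frac{\bar d}{4\pi(2\mu)^{1/\bar d}\,\mathcal H_0}.
\tag{2.4}
$$

From now on $(A_{ss'})$ is the Cartan matrix of a semisimple Lie algebra $\mathcal G$, and $K_s>0$. The last condition holds when $h_{\alpha\beta}$ is positive definite. It is no restriction on (2.2), since reversing the signs of $B_{ss'}$ and $\varepsilon_s$ on a component of the Dynkin diagram leaves (2.2) unchanged. A brane is called *ordinary* if $q_s>0$ and *phantom* if $q_s<0$.

### 2.2. Matrices on the Weyl group

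The matrix $(B_{ss'})$ is the Gram matrix of simple roots $\alpha_s$ in a Euclidean space $E$. For $x\in E$ write $x=\sum_s x_s\alpha_s$. Define the dual Weyl vector $\rho$ by $(\rho,\alpha_s)=1$ for all $s$. Then

$$
\rho_s=h_sn_s,\qquad n_s=2\sum_{s'}(A^{-1})_{ss'},\qquad \nu:=(\rho,\rho)=\sum_sh_sn_s .
$$

Let $W$ be the Weyl group and $\ell$ its length function. Let $r_\beta$ be the reflection in a positive root $\beta$, and $r_s=r_{\alpha_s}$. Put $\mathrm{ht}\,\beta=\sum_s\beta_s$ and $q^\beta=\prod_sq_s^{\beta_s}$. The matrices $X_s$ act on functions $\psi$ on $W$ by

$$
(X_s\psi)(w)=\mu\,(w^{-1}\rho)_s\,\psi(w)+\sum_{\beta\uparrow}\beta_s\,\psi(wr_\beta)+\sum_{\beta\downarrow}\beta_s\,q^\beta\,\psi(wr_\beta).
\tag{2.5}
$$

The first sum is over positive roots with $\ell(wr_\beta)=\ell(w)+1$. The second is over positive roots with $\ell(wr_\beta)=\ell(w)+1-2\,\mathrm{ht}\,\beta$. Put $X=\sum_sX_s$. A *joint eigenvalue* is a vector $x$ such that $X_s\psi=x_s\psi$ for all $s$ and some $\psi\neq0$.

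Identify $E\otimes\mathbb C$ with the Cartan subalgebra of $\mathcal G$. Take Chevalley generators with

$$
[x,e_s^\pm]=\pm(\alpha_s,x)e_s^\pm,\qquad [e_s^+,e_{s'}^-]=2h_s\delta_{ss'}\alpha_s,
$$

and define

$$
L(x,q)=x+\sum_s\big(e_s^+-\tfrac14K_s^2q_se_s^-\big).
$$

Let $V_s$ be the fundamental module with highest vector $v_s$, so that $xv_s=\frac12K_sx_sv_s$. For an operator $Y$ on $V_s$, let $\langle Y\rangle_s$ be the coefficient of $v_s$ in the weight decomposition of $Yv_s$. The moduli functions will be

$$
H_s=\sum_{k=0}^{n_s}\frac{\zeta^k}{k!}\Big\langle\prod_{j=0}^{k-1}\big(2L(x,q)+(2j-n_s)\mu\big)\Big\rangle_s .
\tag{2.6}
$$

### 2.3. Results

**Theorem 1.** *Let all branes be ordinary. The largest real eigenvalue $\Lambda$ of $X$ is simple and has a positive eigenvector $\psi$, normalized by $\psi(1)=1$. For every $\mu>0$ and all charges, the problem (2.2)–(2.3) has exactly one solution. It is given by (2.6) with*

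$$
x=\mu\rho+\sum_s\psi(r_s)\,\alpha_s .
$$

*In particular $H_s=1+K_s\psi(r_s)\zeta+\dots$, and*

$$
\mathcal M=\mu+\frac{\bar d}{d_1}(\Lambda-\nu\mu).
\tag{2.7}
$$

*At $\mu=0$ the same formulas give an extremal solution of (2.2), with $H_s\ge1$ for $\zeta\geq0$ and $\deg H_s=n_s$.*

**Theorem 2.** *Let $\mu>0$, and let $J\subset S$ be the set of phantom branes.*

*(a) Every solution of (2.2)–(2.3) has the form (2.6) with $x$ a joint eigenvalue, and $\deg H_s=n_s$. There are at most $|W|$ solutions.*

*(b) If all $|q_s|$ are sufficiently small, there are exactly $|W_J|$ solutions, where $W_J$ is the subgroup generated by the $r_j$, $j\in J$.*

Part (a) contains the conjecture of [1]. In type $A$ the bound $|W|$ corresponds to the known bound in the additive inverse eigenvalue problem [20].

**Theorem 3.** *The polynomial $\det(\Lambda-X)$ is even in $\Lambda$ and in $\mu$. For each $\mu>0$ it is irreducible in $\mathbb C[\Lambda,q]$. Hence the mass (2.7) is an algebraic function of the $Q_s^2$ of degree exactly $|W|$.*

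Thus no smaller matrix with entries rational in the $Q_s^2$ has the mass as an eigenvalue.

**Theorem 4.** *For ordinary branes with fixed charges,*

$$
\frac{\partial\ln T_H}{\partial\ln\mu}=\nu-\frac1{\bar d}-\frac{\partial\Lambda}{\partial\mu},
\tag{2.8}
$$

*and $\partial\Lambda/\partial\mu$ increases strictly from $0$ to $\nu$ as $\mu$ runs over $(0,\infty)$. If $\nu\bar d>1$, then $T_H$ has exactly one critical point, which is a maximum. Otherwise $T_H$ is strictly decreasing.*

## 3. Solution of the boundary problem

### 3.1. Toda equations and polynomial structure

Put $f=e^{-2\mu u}$, so that $0<u<\infty$, and denote $d/du$ by a dot. Define

$$
p_s=h_s\frac{\dot H_s}{H_s},\qquad x=\mu\rho+\sum_sp_s\alpha_s,\qquad y_s=q_se^{-2\mu u}\prod_{s'}H_{s'}^{-A_{ss'}} .
$$

Then (2.2) becomes the Toda system

$$
\dot x_s=-K_sy_s,\qquad \dot y_s=-2(\alpha_s,x)\,y_s .
\tag{3.1}
$$

Conversely, a solution of (3.1) with $y(0)=q$ gives a solution $H_s=\exp\big(K_s\int_0^up_s\,du\big)$ of (2.2). The signs of the $y_s$ are constant along a trajectory.

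**Lemma 1.** *Solutions of (2.2)–(2.3) correspond to trajectories of (3.1) on $[0,\infty)$ with $y(0)=q$ and $(x,y)\to(\mu\rho,0)$. On such a trajectory $p_s$ has the sign of $q_s$.*

*Proof.* If (2.3) holds, then $\ln H_s$ is bounded and $y_s=O(e^{-2\mu u})$. So $p_s$ has limits at $u=0$ and $u=\infty$. The second limit is zero because $\ln H_s$ is bounded.

Conversely, suppose $(x,y)\to(\mu\rho,0)$. Then $\dot y_s/y_s\to-2\mu$. So $y_s$ and $p_s(u)=K_s\int_u^\infty y_s\,du$ decay exponentially, and $\ln H_s$ converges. The formula for $p_s$ also gives its sign. ∎

Put $L(u)=L(x(u),y(u))$ and $N=-\frac14\sum_sK_s^2y_se_s^-$. The commutation relations show that (3.1) is equivalent to $\dot L=2[L,N]$. Hence $I(L(u))$ is constant for every invariant polynomial $I$ on $\mathcal G$.

Conjugation by the maximal torus shows that $I(L)$ depends on the coefficients of $e_s^+$ and $e_s^-$ only through their products. In particular $I(L(x,0))=I(x)$. So the trajectories of Lemma 1 obey the *spectral condition*

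$$
I(L(x,y))=I(\mu\rho)\quad\text{for all invariant polynomials } I .
\tag{3.2}
$$

Since $\mu\rho$ is regular and semisimple, (3.2) means that $L$ is conjugate to $\mu\rho$.

**Lemma 2.** *Every solution of (2.2)–(2.3) is given by (2.6) with $x=x(0)$, and $\deg H_s=n_s$.*

*Proof.* We first recall Kostant's formula. Let $\gamma(u)$ solve $\dot\gamma=2\gamma N$, $\gamma(0)=1$, in the lower unipotent group. Then $L(u)=\gamma^{-1}L(0)\gamma$. The element $b=\gamma^{-1}e^{2uL(0)}$ satisfies

$$
\dot b=2(L-N)b=2\Big(x+\sum_se_s^+\Big)b .
$$

Therefore $bv_s=\exp\big(K_s\int_0^u x_s\,du\big)v_s=e^{n_s\mu u}H_sv_s$. Since $\langle\gamma\rangle_s=1$, we get

$$
H_s=\langle e^{uT}\rangle_s=\big\langle(1-2\mu\zeta)^{-T/(2\mu)}\big\rangle_s,\qquad T=2L(0)-n_s\mu .
$$

The eigenvalues of $\rho$ on $V_s$ lie in $\{n_s/2,\,n_s/2-1,\dots,-n_s/2\}$. By (3.2), the operator $-T/(2\mu)$ is diagonalizable with eigenvalues in $\{0,1,\dots,n_s\}$. The binomial series therefore terminates and gives (2.6).

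Let $m_s=\deg H_s\le n_s$. Equation (2.2) is now an identity between rational functions, and its left side is $O(\zeta^{-2})$ at infinity. Since $q_s\neq0$, this gives $\sum_{s'}A_{ss'}m_{s'}\ge2$. The entries of $A^{-1}$ are non-negative, so $m_s\ge n_s$. ∎

### 3.2. The positive eigenvector

One fact from quantum cohomology is needed: **the matrices $X_s$ commute.** It follows from the equivariant quantum Chevalley formula ([12]; see [13], Theorem 2.1), which reads as follows.

Let $G'$ be a simple, simply connected complex group with fundamental weights $\varpi_s$. The equivariant quantum cohomology of its full flag manifold is a commutative associative algebra with a basis $\sigma^w$, $w\in W$, and

$$
\sigma^{r_s}*\sigma^w=(\varpi_s-w\varpi_s)\sigma^w+\sum_{\beta\uparrow}\beta_s\sigma^{wr_\beta}+\sum_{\beta\downarrow}\beta_sq^\beta\sigma^{wr_\beta}.
$$

Here $\beta$ runs over the positive coroots of $G'$, $\beta_s=\langle\beta,\varpi_s\rangle$, and the length conditions are those of (2.5).

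Choose $G'$ with simple coroots $\alpha_s$, and evaluate the weights at $-\mu\rho$. Then $X_s-\mu\rho_s$ is the transpose of the matrix of multiplication by $\sigma^{r_s}$, so the $X_s$ commute. For semisimple $\mathcal G$, matrices belonging to different simple factors act on different factors of $W$ and also commute.

Now let all $q_s>0$, and let $\mu$ be real. The off-diagonal entries of $X$ are non-negative. The entry from $w$ to $wr_s$ is $1$ or $q_s$, so $X$ is irreducible. Apply the Perron–Frobenius theorem to $X$ plus a large multiple of the identity. It shows that $\Lambda$ is simple and has positive right and left eigenvectors $\psi$ and $\bar\psi$. Normalize them by $\psi(1)=1$ and $\bar\psi\psi=1$. These objects are analytic in $(\mu,q)$.

By commutativity, $X_s\psi=x_s^+\psi$ and $\bar\psi X_s=x_s^+\bar\psi$ for some numbers $x_s^+$, with $\sum_sx_s^+=\Lambda$. Evaluating (2.5) at $w=1$ gives

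$$
p_s^+:=x_s^+-\mu\rho_s=\psi(r_s)>0 .
$$

**Lemma 3.** *Let $\vartheta_s=q_s\,\partial/\partial q_s$ and $p^+=\sum_sp_s^+\alpha_s$. Then*

$$
\vartheta_sp^+_{s'}=\vartheta_{s'}p^+_s,
\tag{3.3}
$$

$$
(p^+,p^+)+2\mu\sum_sp_s^+=\sum_sK_sq_s .
\tag{3.4}
$$

*Proof.* Differentiate $X_{s'}\psi=x^+_{s'}\psi$ and multiply by $\bar\psi$. This gives $\vartheta_sp^+_{s'}=\bar\psi(\vartheta_sX_{s'})\psi$. The entries of $\vartheta_sX_{s'}$ are $\beta_s\beta_{s'}q^\beta$ or zero, so they are symmetric in $s,s'$. This proves (3.3).

Next evaluate $X_j\psi=x_j^+\psi$ at $w=r_i$. We have $r_i\rho=\rho-2h_i\alpha_i$, and only $\beta=\alpha_i$ occurs in the second sum of (2.5). Hence

$$
p_i^+p_j^++\delta_{ij}(2\mu h_ip_i^+-q_i)=\sum_{\beta:\ \ell(r_ir_\beta)=2}\beta_j\,\psi(r_ir_\beta).
$$

Multiply by $B_{ij}$ and sum over $i,j$. The left side becomes the difference of the two sides of (3.4). The right side becomes $\sum_{i,\beta}(\alpha_i,\beta)\psi(r_ir_\beta)$.

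An element $r_ar_b$ of length two occurs in this sum exactly twice, for $(i,\beta)=(a,\alpha_b)$ and $(i,\beta)=(b,r_b\alpha_a)$. Its coefficient is $(\alpha_a,\alpha_b)+(\alpha_b,r_b\alpha_a)=0$. ∎

### 3.3. Proof of Theorem 1

*Existence.* Consider the first-order flow

$$
\dot y_s=-2(\alpha_s,x^+(y))\,y_s,\qquad y(0)=q,
\tag{3.5}
$$

and put $x(u)=x^+(y(u))$. Applying $\vartheta_s$ to (3.4) and using (3.3) gives

$$
2\sum_{s'}(\alpha_{s'},x^+)\,\vartheta_{s'}p_s^+=K_sq_s .
$$

Hence $\dot x_s=-K_sy_s$, and $(x,y)$ solves (3.1).

The $p_s$ are positive and decreasing, so $\ln y_s$ has a bounded derivative. The flow therefore exists for all $u\ge0$. By (3.4),

$$
\frac{d}{du}\sum_sp_s=-(p,p)-2\mu\sum_sp_s\le-2\mu\sum_sp_s .
$$

So $p\to0$, and then $y\to0$ by (3.4). Lemmas 1 and 2 give a solution of the form (2.6) with $x=x^+(q)$.

Since $\mathcal H=1+\zeta\sum_sp_s^++\dots$ and $\sum_sp_s^+=\Lambda-\nu\mu$, expanding $f\,\mathcal H^{-2\bar d/d_1}$ gives (2.7).

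*Uniqueness.* For two solutions put $\eta=\sum_sh_s\ln(H_s/\tilde H_s)\,\alpha_s$. Then $y_s=\tilde y_se^{-2(\alpha_s,\eta)}$, and

$$
(\eta,\ddot\eta)=\sum_sK_s\tilde y_s\big(1-e^{-2(\alpha_s,\eta)}\big)(\alpha_s,\eta)\ge0 .
$$

So $(\eta,\eta)$ is convex and bounded on $[0,\infty)$, and it vanishes at $u=0$. Hence $\eta=0$.

*Extremal limit.* The coefficients in (2.6) are analytic in $\mu$ at $\mu=0$. For $\mu>0$ we have $H_s\ge1$ on $[0,1/(2\mu)]$, because $p_s>0$. This inequality and (2.2) pass to the limit $\mu\to0$. The degree argument of Lemma 2 applies without change. ∎

### 3.4. Proof of Theorem 2

The Jacobian of the basic invariants of $W$ is non-zero at the regular points $\mu w\rho$. By the implicit function theorem, for small complex $y$ the condition (3.2) has exactly one solution $x^w(y)$ near each point $\mu w\rho$. This solution is analytic in $(\mu,y)$ and real for real $y$.

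For small positive $q$ we have $x^+(q)=x^1(q)$. Indeed, $x^+(q)$ satisfies (3.2) by Theorem 1, and $p^+\to0$ as $q\to0$ by (3.4).

**Lemma 4.** *Let a polynomial $P(x,q)$ vanish at $(x^+(q),q)$ for all positive $q$. Then it vanishes at the initial point $(x(0),q)$ of every solution of (2.2)–(2.3), whatever the signs of the $q_s$.*

*Proof.* By analyticity, $P(x^1(y),y)=0$ for all small $y$. By Lemma 1 and (3.2), $x(u)=x^1(y(u))$ for large $u$. So the analytic function $P(x(u),y(u))$ vanishes for large $u$, and hence for all $u\geq 0$. ∎

*Part (a).* Stack the matrices $X_s-x_s$ into one rectangular matrix with $|W|$ columns. A vector $x$ is a joint eigenvalue exactly when all its maximal minors vanish. By Lemma 4, $x(0)$ is a joint eigenvalue. There are at most $|W|$ joint eigenvalues, and $x(0)$ determines the solution by Lemma 2.

*Part (b), upper bound.* At $q=0$ the $X_s$ are triangular, and their joint diagonal entries form the orbit $\mu W\rho$. So for small $q$ every solution has $x(0)=x^w(q)$ for some $w$.

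If $r_s$ occurs in a reduced word for $w$, then $(w\rho)_s<\rho_s$. This gives $p_s(0)<0$ for small $q$, and so $s\in J$ by Lemma 1. Thus $w\in W_J$.

*Part (b), existence.* Let $C_\epsilon$ be the set of real $(x,y)$ that satisfy (3.2) and

$$
y_j\le0\quad(j\in J),\qquad 0\le y_s\le\epsilon,\quad |p_s|\le\epsilon\quad(s\notin J).
$$

The quadratic invariant in (3.2) gives $(x,x)-\sum_sK_sy_s=\nu\mu^2$, so $C_\epsilon$ is compact.

On $C_0$ the element $L$ has the same invariants as

$$
L'=x+\tfrac12\sum_{j\in J}K_j\sqrt{-y_j}\,(e_j^++e_j^-).
$$

This element is Hermitian on $V_j$, and its largest eigenvalue there is $n_j\mu/2$. Therefore $\frac12K_jx_j=\langle L'\rangle_j\le n_j\mu/2$, that is, $p_j\le0$. For $s\notin J$ we have $B_{sj}\le0$, so on $C_0$

$$
(\alpha_s,x)=\mu+\sum_{j\in J}B_{sj}p_j\ge\mu .
$$

By compactness we can fix $\epsilon>0$ such that $(\alpha_s,x)\ge\mu/2$ on $C_\epsilon$ for all $s\notin J$.

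Take $w\in W_J$ and start (3.1) at $(x^w(q),q)$. For $s\notin J$ we have $p_s(0)\to0$ as $q\to0$. While the trajectory stays in $C_\epsilon$,

$$
y_s\le q_se^{-\mu u},\qquad |p_s(u)|\le|p_s(0)|+K_sq_s/\mu\qquad(s\notin J).
$$

For small $q$ both bounds are below $\epsilon$. The other conditions defining $C_\epsilon$ are preserved by the flow. So the trajectory stays in $C_\epsilon$ for all $u\geq0$.

Each $x_s$ is monotone and bounded, so $x\to x_\infty$. Each $y_s$ is integrable and has a bounded derivative, so $y\to0$. By (3.2), $x_\infty\in\mu W\rho$, and hence $(\alpha_s,x_\infty)\neq0$. Since $y_s\ne0$ tends to zero, (3.1) forces $(\alpha_s,x_\infty)>0$ for all $s$. Thus $x_\infty=\mu\rho$, and Lemma 1 gives a solution. Different $w$ give different solutions. ∎

### 3.5. Proof of Theorem 3

Let $w_0$ be the longest element of $W$. The permutation $w\mapsto w_0w$ transposes the off-diagonal part of $X$. It reverses the sign of the diagonal, because $w_0\rho=-\rho$. So $X(-\mu)$ is similar to $X(\mu)^T$. Conjugation by $(-1)^{\ell(w)}$ shows that $X(-\mu)$ is also similar to $-X(\mu)$. Since $|W|$ is even, both parity statements follow.

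Fix $\mu>0$. The eigenvalue $\Lambda(q)$ is analytic on the positive orthant, so some irreducible factor $P_1(\Lambda,q)$ of $\det(\Lambda-X)$ vanishes on it identically. Apply Lemma 4 and Theorem 2(b) with $J=S$. They show that, for small negative $q$, the factor $P_1$ vanishes at each of the values $\Lambda^w(q)=\sum_sx^w_s(q)$, $w\in W$.

These $|W|$ analytic functions are distinct. Indeed, (3.1) preserves (3.2), so it is tangent to the graph $x=x^w(y)$:

$$
\sum_sK_sy_s\alpha_s=2\sum_s(\alpha_s,x^w)\,y_s\frac{\partial x^w}{\partial y_s}.
$$

The terms linear in $y$ give

$$
\frac{\partial\Lambda^w}{\partial q_s}(0)=\frac{K_s}{2\mu(\alpha_s,w\rho)},
$$

and these numbers determine $w$. So $P_1$ has degree at least $|W|$ in $\Lambda$. The determinant is monic of degree $|W|$, so it is a constant multiple of $P_1$. ∎

### 3.6. Proof of Theorem 4

For $\mu>0$, the function $p^+$ is analytic at $q=0$ and vanishes there. So we may define

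$$
\Psi(\mu,q)=\int_0^1\sum_sp_s^+(\mu,\kappa q)\,\frac{d\kappa}{\kappa}.
$$

By (3.3), $\vartheta_s\Psi=p_s^+$. Differentiating (3.4) in $\mu$ gives

$$
\sum_s(\alpha_s,x^+)\,\vartheta_s\partial_\mu\Psi=-\sum_sp_s^+ .
$$

Along the flow (3.5) this says $\frac{d}{du}\partial_\mu\Psi=2\sum_sp_s=2\frac{d}{du}\ln\mathcal H$. Integrating from $0$ to $\infty$, we get $\partial_\mu\Psi=-2\ln\mathcal H_0$.

Rescaling $u$ in (3.1) and using uniqueness gives $p^+(\kappa\mu,\kappa^2q)=\kappa\,p^+(\mu,q)$. Euler's identity then reads $\Psi=\mu\,\partial_\mu\Psi+2(\Lambda-\nu\mu)$. Differentiating it in $\mu$ gives

$$
\mu\,\partial_\mu\ln\mathcal H_0=\partial_\mu\Lambda-\nu .
$$

Together with (2.4), this proves (2.8).

The largest real eigenvalue of a matrix with non-negative off-diagonal entries is a convex function of the diagonal entries [21]. So $\Lambda$ is convex in $\mu$. It is also analytic and even in $\mu$, so $\partial_\mu\Lambda=0$ at $\mu=0$. By (3.4),

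$$
0<\Lambda-\nu\mu<\frac1{2\mu}\sum_sK_sq_s ,
$$

so $\partial_\mu\Lambda\to\nu$ as $\mu\to\infty$. A non-constant, non-decreasing analytic function is strictly increasing. The statements about $T_H$ now follow from (2.8). ∎

## 4. Examples

### 4.1. Dyons for the algebra $A_2$

Let $K_1=K_2=K$ and $c=2\mu/K$. Order $W$ as $1,r_1,r_2,r_1r_2,r_2r_1,w_0$. Then

$$
X=\begin{pmatrix}
2c&1&1&0&0&0\\
q_1&c&0&1&2&0\\
q_2&0&c&2&1&0\\
0&q_2&0&-c&0&1\\
0&0&q_1&0&-c&1\\
2q_1q_2&0&0&q_1&q_2&-2c
\end{pmatrix}.
$$

With $\sigma=q_1+q_2$, the characteristic equation is

$$
(\Lambda^2-4c^2-4\sigma)(2\Lambda^2-2c^2+\sigma)^2+27(q_1-q_2)^2\Lambda^2=0 .
$$

The positive eigenvector obeys $q_s=x_s(x_s^2-c^2)/(x_1+x_2)$. Setting $x_s=c(1+P_s)$ turns this into the relation between the charges and the parameters $P_s$ found in [1]. Theorem 1 inverts that relation.

For the $M2$–$M5$ dyon of [1] and the Kaluza–Klein dyon [22], one has $K=2$, $d_1=2$ and $q_s=Q_s^2/2$. Then $\mathcal M=\Lambda/2$. At $\mu=0$ the characteristic equation becomes $(\Lambda^2-\sigma)^3=27q_1q_2\Lambda^2$. Its largest root gives the known extremal mass

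$$
\mathcal M=2^{-3/2}\big(|Q_1|^{2/3}+|Q_2|^{2/3}\big)^{3/2}.
$$

### 4.2. The algebra $B_2$

Take $K_1=2$, $K_2=1$ and $B_{12}=-1$. Then $(n_1,n_2)=(4,3)$ and $\nu=5$. Order $W$ as $1,r_1,r_2,r_1r_2,r_2r_1,r_1r_2r_1,r_2r_1r_2,w_0$. Then

$$
X=\begin{pmatrix}
5\mu&1&1&0&0&0&0&0\\
q_1&4\mu&0&1&2&0&0&0\\
q_2&0&3\mu&3&1&0&0&0\\
0&q_2&0&0&0&1&2&0\\
0&0&q_1&0&0&3&1&0\\
2q_1q_2&0&0&q_1&0&-3\mu&0&1\\
0&0&0&0&q_2&0&-4\mu&1\\
0&0&2q_1q_2&0&0&q_2&q_1&-5\mu
\end{pmatrix}.
$$

As a check, take $\mu=1$ and $q=(3,9)$. The vector $\psi=(1,2,3,3,3,6,3,15)$ is a positive eigenvector with $\Lambda=10$. Theorem 1 gives $H_1=1+4\zeta+\dots$ and $H_2=1+3\zeta+\dots$. This agrees with the block-orthogonal solution $H_1=(1+\zeta)^4$, $H_2=(1+\zeta)^3$ of (2.2).

### 4.3. Arbitrary algebras

Every $\mathcal G$ occurs in a model without phantom fields. Take $D=d_1+2$ and one electric 2-form for each simple root. Then

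$$
B_{ss'}=\bar d/d_1+\lambda_s\cdot\lambda_{s'} .
$$

Coupling vectors $\lambda_s$ in a Euclidean space exist exactly when $\nu\le d_1/\bar d$, and this holds when the $K_s$ are scaled to be large enough. By Theorem 3, the mass has degree $12$ for $G_2$, $1152$ for $F_4$ and $51840$ for $E_6$.

## 5. Conclusions

The boundary problem of [1] has been solved, for given charges, for all intersections described by semisimple Lie algebras. For ordinary branes the solution is unique and is given by (2.6) and the positive eigenvector of $X$. The mass is the algebraic function (2.7), of degree $|W|$, and the temperature has at most one maximum. With phantom branes the solutions remain polynomial but need not be unique, and their number is known exactly for small charges.

Two questions are left open. One is the number of phantom solutions at large charges. The other concerns intersections not given by a Cartan matrix, for which this method provides no finite matrix.
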